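\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\kam}{\mathbb{M}^{m}(\kappa)}
\newcommand{\kan}{\mathbb{M}^{n}(\kappa)}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sk}{\mathcal{S}_\kappa}

\begin{document}

\title[Total scalar curvature and volume growth]{Total scalar curvature, volume growth and gap theorems in all dimensions}
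\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Volume growth, Scalar curvature, Cartan--Hadamard manifold, Gap theorem, Cohn-Vossen inequality, Second fundamental form}
\subjclass[2020]{Primary 53C20, 53C24; Secondary 53C40}

\begin{abstract}
We prove that the geodesic balls of a Cartan--Hadamard $m$-manifold satisfy
$$\vol(\partial B_r)\le m\omega_mr^{m-1}+\frac r2\int_{B_r}|\Scal|.$$
This is the Fiala--Hartman inequality for surfaces, with the same constant, in every dimension. It is sharp, and it has a sharp version for sectional curvature $K\le\kappa<0$. We deduce gap theorems, intrinsic and extrinsic, in which the curvature only has to decay in the mean and along one sequence of radii. The same computation gives the sharp Cohn-Vossen bound for the total scalar curvature of non-negatively curved manifolds with a pole.
\end{abstract}

\maketitle

\section{Introduction}

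When the curvature of an open manifold stays on one side of a constant $\kappa$, it cannot approach $\kappa$ very fast at infinity without being equal to $\kappa$ everywhere. This gap phenomenon was studied by Greene and Wu \cite{GW}, by Gromov \cite{BGS} and by Kasue and Sugahara \cite{KS}. Its non-negatively curved side was completed by Petrunin and Tuschmann \cite{PT}.

Let $\kam$ be the simply connected space form of curvature $\kappa\le0$. Let $S_\kappa$ solve $S_\kappa''+\kappa S_\kappa=0$ with $S_\kappa(0)=0$ and $S_\kappa'(0)=1$. For upper curvature bounds the classical statement is the following.

\begin{theoremA}[\cite{GW,BGS,KS,Se}]\label{A}
Let $M^m$, $m\ge3$, be complete and simply connected with $K\le\kappa\le0$, and let $\rho$ be the distance to a point. If $S_\kappa(\rho)^2|K-\kappa|\to0$ uniformly as $\rho\to\infty$, then $M$ is isometric to $\kam$.
\end{theoremA}

Bessa, Gimeno and Palmer \cite{BGP} approached this phenomenon through volume. For submanifolds of $\kan$ whose second fundamental form decays, they bounded the volume growth from above. Their gap theorem follows by comparing this bound with the lower bound of G\"unther. This raises the question of how much volume a given amount of negative curvature can create.

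For surfaces the answer is classical. On a Cartan--Hadamard surface the geodesic circles satisfy the inequality of Fiala and Hartman \cite{Fi,Ha},
\begin{equation}\label{fiala}
\operatorname{length}(\partial B_r)\le2\pi r+r\int_{B_r}|K| .
\end{equation}
In dimension $m\ge3$ the general upper bounds for volume, due to Gallot \cite{Ga} and to Petersen and Wei \cite{PW}, require the negative part of the Ricci curvature to be in $L^p$ with $p>m/2$. We show that under an upper curvature bound the $L^1$ norm of the scalar curvature is enough, and we find the best constant.

Fix $o\in M$ and write $B_r$ for the geodesic ball of radius $r$ about $o$. Let $B_r^{\kappa,m}$ and $S_r^{\kappa,m-1}$ be the ball and the sphere of radius $r$ in $\kam$, and let $\omega_m=\vol(B_1^{0,m})$. We measure the deviation of the curvature from $\kappa$ by
$$
\Sk=m(m-1)\kappa-\Scal,\qquad
\tau_\kappa=\sum_{1\le i<j\le m-1}\bigl(\kappa-K(e_i,e_j)\bigr),
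$$
where $e_1,\dots,e_{m-1}$ is an orthonormal basis tangent to the geodesic sphere about $o$. If $K\le\kappa$, then $0\le\tau_\kappa\le\Sk/2$.

\begin{theorem}\label{main}
Let $M^m$, $m\ge3$, be a complete simply connected Riemannian manifold with $K\le\kappa\le0$. For every $o\in M$ and every $r>0$,
\begin{equation}\label{ball}
\frac{\vol(B_r)}{\vol(B_r^{\kappa,m})}\le
\frac{\vol(\partial B_r)}{\vol(S_r^{\kappa,m-1})}\le
1+\frac1{4\pi\vol(B_r^{\kappa,m-2})}\int_{B_r}\Sk
\end{equation}
and
\begin{equation}\label{sphere}
\vol(\partial B_r)\le\vol(S_r^{\kappa,m-1})+\frac{S_\kappa(r)^2}{m-2}\int_{\partial B_r}\tau_\kappa .
\end{equation}
Equality holds in the second inequality of \eqref{ball}, or in \eqref{sphere}, only when $B_r$ is isometric to $B_r^{\kappa,m}$. For each $m$, $\kappa$ and $r$, the coefficients of the two integrals are the smallest possible.
\end{theorem}

Since $m\omega_m=2\pi\omega_{m-2}$, for $\kappa=0$ the inequalities \eqref{ball} give
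$$
\vol(\partial B_r)\le m\omega_mr^{m-1}+\frac r2\int_{B_r}|\Scal|,
\qquad
\vol(B_r)\le\omega_mr^m+\frac{r^2}{2m}\int_{B_r}|\Scal| .
$$
The first of these reduces to \eqref{fiala} when $m=2$.

Inequality \eqref{sphere} uses the curvature only along one sphere, and only on its tangent planes. For $m=3$ it follows from the Gauss--Bonnet theorem. In general it is a quantitative form, for spheres, of a known rigidity statement: a convex hypersurface on whose tangent planes $K=\kappa$ bounds a region of constant curvature (see \cite{GS2}).

Let
$$\Theta=\lim_{r\to\infty}\frac{\vol(B_r)}{\vol(B_r^{\kappa,m})}$$
be the asymptotic volume ratio. Under the hypotheses of Theorem \ref{main} it lies in $[1,\infty]$. We write $\fint$ for the mean value.

\begin{theorem}\label{gap}
Let $M$ be as in Theorem \ref{main}. Then
\begin{align}
\liminf_{r\to\infty}\ S_\kappa(r)^2\fint_{\partial B_r}\tau_\kappa&\ge(m-2)\Bigl(1-\frac1\Theta\Bigr),\label{gap1}\\
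\liminf_{r\to\infty}\ \frac{\vol(B_r^{\kappa,m})}{\vol(B_r^{\kappa,m-2})}\fint_{B_r}\Sk&\ge4\pi\Bigl(1-\frac1\Theta\Bigr).\label{gap2}
\end{align}
Moreover, $M$ is isometric to $\kam$ in each of the following cases.
\begin{enumerate}
\item[(a)] One of these two lower limits is zero.
\item[(b)] $\kappa=0$ and $\Scal\in L^p(M)$ for some $1\le p\le m/2$.
\item[(c)] $\kappa<0$ and $\Sk\in L^p(M)$ for some $1\le p\le(m-1)/2$.
\end{enumerate}
The rates in \emph{(a)} and the upper bounds for $p$ in \emph{(b)} and \emph{(c)} are optimal.
\end{theorem}

Theorem \ref{gap} contains Theorem \ref{A}. In particular, a Cartan--Hadamard manifold is flat as soon as
$$\liminf_{r\to\infty}r^2\fint_{B_r}|\Scal|=0.$$
This is a Riemannian, non-positively curved counterpart of Ni's optimal gap theorem for K\"ahler manifolds of non-negative bisectional curvature \cite{Ni}. No lower curvature bound and no volume bound is assumed. The volume could a priori grow arbitrarily fast, which is the difficulty in working with mean values.

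For submanifolds we obtain the following. Here $\|\alpha\|$ is the Hilbert--Schmidt norm of the second fundamental form, and balls are intrinsic.

\begin{corollary}\label{sub}
Let $\varphi\colon M^m\hookrightarrow\kan$, $m\ge3$, be an isometric immersion of a complete simply connected manifold with $K\le\kappa\le0$. Then
$$
\frac{\vol(B_r)}{\vol(B_r^{\kappa,m})}\le1+\frac1{4\pi\vol(B_r^{\kappa,m-2})}\int_{B_r}\|\alpha\|^2\qquad\text{for all }r>0 .
$$
The manifold $M$ is isometric to $\kam$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\liminf_{r\to\infty}S_\kappa(r)^2\fint_{\partial B_r}\|\alpha\|^2=0$;
\item[(b)] $\kappa=0$ and $\int_M\|\alpha\|^m<\infty$;
\item[(c)] $\kappa<0$ and $\int_M\|\alpha\|^{m-1}<\infty$.
\end{enumerate}
\end{corollary}

The gap theorem \cite[Theorem 1.3]{BGP} assumes the pointwise decay $\|\alpha\|=o(\rho^{-1})$ when $\kappa=0$, and $\|\alpha\|=O(e^{-2\rho})$ when $\kappa=-1$. Both are special cases of (a). In hyperbolic space, (a) only asks for the rate $o(e^{-\rho})$ in the mean.

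Theorem \ref{main} also identifies the right notion of finite total curvature for Cartan--Hadamard manifolds. This notion implies the cone structure at infinity that is assumed in \cite{PT}.

\begin{corollary}\label{finite}
Let $M^m$, $m\ge3$, be a Cartan--Hadamard manifold, and take $\kappa=0$. Then
$$
2m\omega_m(\Theta-1)\le\liminf_{r\to\infty}r^{2-m}\!\int_{B_r}|\Scal|\le
\sup_{r>0}r^{2-m}\!\int_{B_r}|\Scal|\le2^{2m-1}m^2\omega_m\Theta(\Theta-1).
$$
When these quantities are finite, the rescalings $(M,t^{-2}g,o)$ converge as $t\to\infty$ to a locally compact metric cone.
\end{corollary}

Finally we turn to the other sign. Yau \cite{Ya} asked whether the inequality of Cohn-Vossen \cite{CV} extends to higher dimensions as a bound for $r^{2-m}\int_{B_r}\Scal$. For $K\ge0$, Petrunin \cite{Pe} proved such a bound with a non-explicit constant. Sharp results are known in dimension three under $\Ric\ge0$ \cite{Xu,MW}; see also \cite{CXZ,De} for recent work. Our computation gives the sharp bound in every dimension when $K\ge0$ and there is a pole.

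\begin{theorem}\label{positive}
Let $M^m$, $m\ge3$, be a complete Riemannian manifold with $K\ge0$ and a pole $o$. Let $\Theta=\lim_{r\to\infty}\vol(B_r)/\omega_mr^m$. Then
$$
\limsup_{r\to\infty}\ r^{2-m}\int_{B_r}\Scal\le4\pi\omega_{m-2}\,(1-\Theta).
$$
Equality is attained for every value $\Theta\in(0,1]$.
\end{theorem}

We have not been able to remove the pole from this last statement.

The proofs use two differential forms modelled on the first two of Chern's boundary forms \cite{Ch1}. The full Chern--Gauss--Bonnet formula does not help here, because from dimension six on its integrand has no sign \cite{Ge}. We therefore stop at the form that is linear in the curvature. Along a family of parallel hypersurfaces, its derivative consists of a term that controls the volume and a combination of \emph{four-dimensional} Pfaffians. The coefficients of this combination are non-negative, and so are the Pfaffians, by a lemma of Milnor \cite{Ch2}.

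The identity coming from the first form is essentially the comparison formula of Ghomi and Spruck for total mean curvatures of parallel hypersurfaces \cite{GS1}, which Ghomi \cite{Gh} also derived with Chern's forms. The additional step here is to pair it with the second form.

\subsection{Outline of the paper}
In \S\ref{dist} we fix the notation and recall the comparison results for the distance function. In \S\ref{examples} we give the examples that show sharpness. The two integral identities are established in \S\ref{forms}. Theorem \ref{main} is proved in \S\ref{proofmain}. Theorem \ref{gap} and Corollaries \ref{sub} and \ref{finite} are proved in \S\ref{proofgap}, and Theorem \ref{positive} in \S\ref{proofpos}.

\section{Preliminaries}

\subsection{The distance function from a pole}\label{dist}
Throughout, $m\ge3$, $\kappa\le0$, and $o$ is a pole of $M^m$, that is, $\exp_o$ is a diffeomorphism. Every point is a pole when $M$ is complete and simply connected with $K\le0$.

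We write $S=S_\kappa$ and $C=S_\kappa'$. Then $C'=-\kappa S$, the function $C\ge1$ is non-decreasing, and $S(a+b)=S(a)C(b)+C(a)S(b)$. We abbreviate
$$
A(r)=\vol(\partial B_r),\qquad A_\kappa(r)=m\omega_mS(r)^{m-1},\qquad V(r)=\vol(B_r),
$$
and $V_\kappa^l(r)=\vol(B_r^{\kappa,l})=l\omega_l\int_0^rS^{l-1}$.

Let $\rho$ be the distance to $o$ and $\nu=\nabla\rho$. At a point of $M\setminus\{o\}$, let $h_1,\dots,h_{m-1}$ be the eigenvalues of $\operatorname{Hess}\rho$ on $\nu^\perp$, with orthonormal eigenvectors $e_1,\dots,e_{m-1}$. Put $D_i=\kappa-K(\nu,e_i)$, so that
\begin{equation}\label{split}
\tfrac12\Sk=\tau_\kappa+\sum_iD_i .
\end{equation}
For $t\ge\rho$ define
$$
L_j(t)=C(t-\rho)+h_jS(t-\rho),
$$
$$
P_i(t)=\prod_{j\ne i}L_j(t),\qquad
Q_i(t)=\sum_{j\ne i}h_j\prod_{k\ne i,j}L_k(t).
$$
Thus $L_j(t)$ is the factor by which $e_j$ would be stretched on its way to radius $t$ if the curvature from that point on were $\kappa$.

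We recall the standard consequences of the Riccati equation for $\operatorname{Hess}\rho$.

\begin{proposition}\label{comp}
\leavevmode
\begin{enumerate}
\item If $K\le\kappa$, then $h_j\ge C(\rho)/S(\rho)$. The ratios $V/V_\kappa^m$ and $A/A_\kappa$ are non-decreasing, satisfy $1\le V/V_\kappa^m\le A/A_\kappa$, and have the same limit $\Theta$. If all the $D_i$ vanish on $B_r\setminus\{o\}$, then $B_r$ is isometric to $B_r^{\kappa,m}$.
\item If $K\ge0$, then $0\le h_j\le1/\rho$, and $A/A_0$ is non-increasing with limit $\Theta$.
\end{enumerate}
\end{proposition}

For the last assertion of (1), the operator $\kappa-R(\cdot,\nu)\nu$ on $\nu^\perp$ is non-negative with trace $\sum D_i=0$. So it vanishes, and the radial Jacobi fields are those of $\kam$. In (2), a negative eigenvalue would reach $-\infty$ at a finite radius, which is impossible because $o$ is a pole.

\subsection{Some examples}\label{examples}

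\begin{example}\label{rot}
Let $k\ge0$ be a non-zero smooth function with compact support in $(0,1)$, and put $k_\delta(t)=\delta^{-2}k(t/\delta)$. On $\erre^m$ consider the metric $dt^2+f(t)^2g_{\mathbb S^{m-1}}$, where
$$f''=(k_\delta-\kappa)f,\qquad f(0)=0,\qquad f'(0)=1.$$
The radial curvature is $\kappa-k_\delta$, and the tangential curvature is $\kappa-(f'^2+\kappa f^2-1)/f^2$. Since $(f'^2+\kappa f^2)'=2k_\delta ff'\ge0$, we have $K\le\kappa$. For $t\ge\delta$ the function $f'^2+\kappa f^2$ is a constant $\lambda_\delta^2>1$, and
$$\Sk=2\tau_\kappa=(m-1)(m-2)(\lambda_\delta^2-1)f^{-2}.$$

For fixed $\delta$, the function $f$ is comparable to $S$. Hence both lower limits in Theorem \ref{gap} are finite. Also $\Sk\in L^p$ for all $p>m/2$ if $\kappa=0$, and for all $p>(m-1)/2$ if $\kappa<0$. This proves the optimality claimed in Theorem \ref{gap}.

Now fix $r$ and let $\delta\to0$. Then $\lambda_\delta\to\lambda>1$ and $f\to\lambda S$ uniformly on $[0,r]$, while $\int_{B_\delta}\Sk=O(\delta^{m-2})$. In the limit, the second inequality of \eqref{ball} and inequality \eqref{sphere} both become
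$$\lambda^{m-1}-1\le\tfrac12(m-1)(\lambda^2-1)\lambda^{m-3}.$$
We can make $\lambda$ as close to $1$ as we like by taking $k$ small, and then the quotient of the two sides tends to $1$. So the coefficients in Theorem \ref{main} cannot be lowered.
\end{example}

\begin{example}\label{prod}
Let $N$ be a rotationally symmetric plane whose curvature does not change sign and which, outside a compact set, is a flat cone of angle $2\pi\lambda$. Then $M=N\times\erre^{m-2}$ has a pole, $\Theta=\lambda$, and
$$\lim_{r\to\infty}r^{2-m}\int_{B_r}\Scal=4\pi\omega_{m-2}(1-\lambda).$$
For $\lambda\le1$ this gives equality in Theorem \ref{positive}. For $\lambda>1$ it shows that \eqref{ball} is asymptotically an equality, for any prescribed finite volume ratio.
\end{example}

\subsection{Two integral identities on geodesic balls}\label{forms}
Let $D$ be an algebraic curvature tensor on a Euclidean $4$-space with orthonormal basis $e_0,\dots,e_3$. Write $D_{ab}$ for its curvature $2$-forms and $D_{abcd}=D_{ab}(e_c,e_d)$, so that the $D_{abab}$ are sectional curvatures. The number
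$$
\Pf(D)=(D_{01}\wedge D_{23}-D_{02}\wedge D_{13}+D_{03}\wedge D_{12})(e_0,e_1,e_2,e_3)
$$
does not depend on the orthonormal basis.

\begin{lemma}[Milnor, see \cite{Ch2}]\label{milnor}
If the sectional curvatures of $D$ are all $\ge0$, or all $\le0$, then $\Pf(D)\ge0$.
\end{lemma}

\begin{proof}
Choose $e_0,e_1$ spanning a plane of maximal sectional curvature. Then rotate inside this plane and inside its orthogonal complement so as to maximize $D_{0202}$. The first variations give
$$D_{0102}=D_{0103}=D_{0112}=D_{0113}=D_{0203}=D_{0212}=0.$$
In this basis
\[
\Pf(D)=D_{0101}D_{2323}+D_{0202}D_{1313}+D_{0303}D_{1212}+D_{0123}^2+D_{0213}^2+D_{0312}^2 .\qedhere
\]
\end{proof}

From now on $D$ is the algebraic curvature tensor on $M$ whose sectional curvature is $\kappa-K$. We write $\Pf_{ijk}$ for the Pfaffian of its restriction to the span of $\nu,e_i,e_j,e_k$.

\begin{proposition}\label{identities}
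Let $o$ be a pole of $M$. For $0<s<r$,
\begin{equation}\label{annulus}
A(r)-\int_{\partial B_s}\prod_jL_j(r)=\int_{B_r\setminus B_s}S(r-\rho)\sum_iD_iP_i(r).
\end{equation}
Moreover,
\begin{align}
A(r)-A_\kappa(r)&=\int_{B_r}S(r-\rho)\sum_iD_iP_i(r),\label{I}\\
\int_{\partial B_r}\tau_\kappa&=\int_{B_r}\sum_iD_iQ_i(r)
+\int_{B_r}S(r-\rho)\sum_{i<j<k}\Pf_{ijk}\prod_{l\ne i,j,k}L_l(r).\label{II}
\end{align}
The last integral is absent when $m=3$.
\end{proposition}

\begin{proof}
Put $d=m-1$. Indices $a,b,c$ run over $0,\dots,d$ and indices $i,j,k,l$ over $1,\dots,d$. Take a local positively oriented orthonormal frame $e_0=\nu,e_1,\dots,e_d$ on $M\setminus\{o\}$. Let $\theta_a$ be its coframe, so that $\theta_0=d\rho$. Let $\psi_{ab}=\langle\nabla e_b,e_a\rangle$ be the connection forms and $\Omega_{ab}$ the curvature forms:
$$
d\theta_a=-\sum_b\psi_{ab}\wedge\theta_b,\qquad
\Omega_{ab}=d\psi_{ab}+\sum_c\psi_{ac}\wedge\psi_{cb}.
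$$
The curvature forms of $D$ are $D_{ab}=\kappa\,\theta_a\wedge\theta_b-\Omega_{ab}$. The structure equation and the second Bianchi identity give
$$
dD_{ab}=\sum_c\bigl(D_{ac}\wedge\psi_{cb}-\psi_{ac}\wedge D_{cb}\bigr).
$$

Write $\psi_i=\psi_{i0}=\operatorname{Hess}\rho(\cdot,e_i)$ and set
$$\lambda_i=C(r-\rho)\,\theta_i+S(r-\rho)\,\psi_i .$$
We define two $d$-forms,
$$
\Phi_0=\lambda_1\wedge\dots\wedge\lambda_d,\qquad
\Phi_1=\frac1{2(d-2)!}\sum_\sigma\sgn(\sigma)\,
D_{\sigma_1\sigma_2}\wedge\lambda_{\sigma_3}\wedge\dots\wedge\lambda_{\sigma_d},
$$
where $\sigma$ runs over the permutations of $\{1,\dots,d\}$. They do not change when $e_1,\dots,e_d$ are rotated, so they are globally defined on $M\setminus\{o\}$.

To differentiate them at a point $x$, choose the frame so that, at $x$, all $\psi_{ij}$ vanish and the $e_i$ are eigenvectors of $\operatorname{Hess}\rho$. At $x$ we then have $\psi_i=h_i\theta_i$ and $\lambda_i=L_i(r)\theta_i$, and
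$$
d\theta_i=\theta_0\wedge\psi_i,\qquad
d\psi_i=D_{0i}-\kappa\,\theta_0\wedge\theta_i,\qquad
dD_{ij}=D_{0i}\wedge\psi_j-D_{0j}\wedge\psi_i .
$$
Also $d\bigl(C(r-\rho)\bigr)=\kappa S(r-\rho)\theta_0$ and $d\bigl(S(r-\rho)\bigr)=-C(r-\rho)\theta_0$. All the terms of $d\lambda_i$ cancel except one:
\begin{equation}\label{dlambda}
d\lambda_i=S(r-\rho)\,D_{0i}.
\end{equation}

Let $dv=\theta_0\wedge\dots\wedge\theta_d$. When $D_{0i}$ is multiplied by all the $\theta_j$ with $j\ne i$, only its component $D_i\,\theta_0\wedge\theta_i$ survives. Hence
\begin{equation}\label{dPhi0}
d\Phi_0=S(r-\rho)\sum_iD_iP_i(r)\,dv .
\end{equation}

For $\Phi_1$, the antisymmetry in $\sigma$ gives
\begin{align*}
d\Phi_1={}&\frac1{(d-2)!}\sum_\sigma\sgn(\sigma)\,D_{0\sigma_1}\wedge\psi_{\sigma_2}\wedge\lambda_{\sigma_3}\wedge\dots\wedge\lambda_{\sigma_d}\\
&+\frac{S(r-\rho)}{2(d-3)!}\sum_\sigma\sgn(\sigma)\,D_{\sigma_1\sigma_2}\wedge D_{0\sigma_3}\wedge\lambda_{\sigma_4}\wedge\dots\wedge\lambda_{\sigma_d},
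\end{align*}
where the second line is absent if $d=2$. As before, the first line equals $\sum_iD_iQ_i(r)\,dv$.

In the second line, collect the permutations with $\{\sigma_1,\sigma_2,\sigma_3\}=\{i,j,k\}$, $i<j<k$. They produce the $4$-form
$$D_{0i}\wedge D_{jk}-D_{0j}\wedge D_{ik}+D_{0k}\wedge D_{ij},$$
multiplied by the forms $L_l(r)\theta_l$ with $l\ne i,j,k$. Only its component along $\theta_0\wedge\theta_i\wedge\theta_j\wedge\theta_k$ survives, and this component is $\Pf_{ijk}$. Therefore
\begin{equation}\label{dPhi1}
d\Phi_1=\Bigl(\sum_iD_iQ_i(r)+S(r-\rho)\sum_{i<j<k}\Pf_{ijk}\prod_{l\ne i,j,k}L_l(r)\Bigr)dv .
\end{equation}

Now apply Stokes' theorem on $B_r\setminus B_s$. On $\partial B_s$, the forms $\Phi_0$ and $\Phi_1$ restrict to the area form multiplied by
$$\prod_jL_j(r)\qquad\text{and}\qquad\sum_{i<j}D_{ijij}\prod_{k\ne i,j}L_k(r),$$
respectively. On $\partial B_r$ all the $L_j(r)$ equal $1$, so these factors are $1$ and $\tau_\kappa$. This gives \eqref{annulus}.

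Near $o$ we have $h_j=1/\rho+O(1)$ and $L_j(r)=S(r)/\rho+O(1)$. Hence, as $s\to0$,
$$\int_{\partial B_s}\Phi_0\to A_\kappa(r),\qquad\int_{\partial B_s}\Phi_1=O(s^2).$$
The right sides of \eqref{dPhi0} and \eqref{dPhi1} are $O(\rho^{2-m})$, so they are integrable. Letting $s\to0$ gives \eqref{I} and \eqref{II}.
\end{proof}

\begin{corollary}\label{key}
Suppose that $K-\kappa$ does not change sign and that all $h_j\ge0$. Then
\begin{align}
\int_{\partial B_r}\tau_\kappa&\ge\int_{B_r}\sum_iD_iQ_i(r),\label{key1}\\
\frac12\int_{B_r}\Sk&\ge\int_{B_r}\sum_iD_iG_i,
\qquad\text{where }\ G_i=1+\int_\rho^rQ_i(t)\,dt .\label{key2}
\end{align}
\end{corollary}

\begin{proof}
All the $L_l$ are positive, and all the $\Pf_{ijk}$ are non-negative by Lemma \ref{milnor}. So \eqref{II} gives \eqref{key1}. Write \eqref{key1} for the radius $t$ and integrate over $t\in(0,r)$. By Fubini's theorem,
$$\int_{B_r}\tau_\kappa\ge\int_{B_r}\sum_iD_i\int_\rho^rQ_i(t)\,dt.$$
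Adding $\int_{B_r}\sum_iD_i$ to both sides and using \eqref{split} gives \eqref{key2}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Now $K\le\kappa$, so all $D_i\ge0$ and Corollary \ref{key} applies. It remains to compare the weights in \eqref{key1} and \eqref{key2} with the weight in \eqref{I}.

\begin{lemma}\label{weights}
At every point with $0<\rho<r$, and for every $i$,
\begin{align}
S(r-\rho)P_i(r)&<\frac{S(r)^2}{m-2}\,Q_i(r),\label{w1}\\
S(r-\rho)P_i(r)&<\frac{A_\kappa(r)}{2\pi V_\kappa^{m-2}(r)}\,G_i .\label{w2}
\end{align}
\end{lemma}

\begin{proof}
Put $q=m-2$ and $x=r-\rho$. Below, $j$ and $k$ run over the $q$ indices different from $i$. Since $h_j\ge C(\rho)/S(\rho)$, we can write
$$h_j=\frac{C(u_j)}{S(u_j)}\quad\text{with }0<u_j\le\rho,
\qquad\text{so that}\qquad L_j(\rho+y)=\frac{S(y+u_j)}{S(u_j)} .$$
Note that $x+u_j\le r$. As $C\ge1$,
$$
\frac{Q_i(r)}{P_i(r)}=\sum_j\frac{C(u_j)}{S(x+u_j)}\ge\frac q{S(r)} .
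$$
Together with $S(x)<S(r)$, this gives \eqref{w1}.

For \eqref{w2}, let $u=\min_ju_j$. The product $\prod_jS(y+u_j)$ vanishes at $y=-u$. Therefore
\begin{align*}
G_i\prod_jS(u_j)
&=\prod_jS(u_j)+\int_0^x\sum_jC(u_j)\prod_{k\ne j}S(y+u_k)\,dy\\
&=\int_{-u}^0\sum_jC(y+u_j)\prod_{k\ne j}S(y+u_k)\,dy+\int_0^x\sum_jC(u_j)\prod_{k\ne j}S(y+u_k)\,dy\\
&\ge\int_{-u}^x\sum_j\prod_{k\ne j}S(y+u_k)\,dy .
\end{align*}
Divide this by $P_i(r)\prod_jS(u_j)=\prod_jS(x+u_j)$. Because $\log S$ is concave, for $y\le x$ the quotient $S(y+v)/S(x+v)$ is non-decreasing in $v$. Setting $z=x+u\in(x,r]$, we obtain
$$
\frac{G_i}{P_i(r)}\ge\sum_j\frac1{S(x+u_j)}\int_{-u}^x\Bigl(\frac{S(y+u)}{S(z)}\Bigr)^{q-1}dy
\ge\frac{S(z)}{S(r)}F(z),
$$
where
$$F(z)=\frac{q\int_0^zS^{q-1}}{S(z)^q}=\frac{\int_0^zS^{q-1}}{\int_0^zCS^{q-1}} .$$
The function $1/F$ is a weighted mean over $[0,z]$ of the non-decreasing function $C$. So $F$ is non-increasing, and
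$$\frac{G_i}{P_i(r)}>\frac{S(x)F(r)}{S(r)} .$$
Finally, since $m\omega_m=2\pi\omega_q$,
$$\frac{S(r)}{F(r)}=\frac{\omega_qS(r)^{q+1}}{V_\kappa^q(r)}=\frac{A_\kappa(r)}{2\pi V_\kappa^{m-2}(r)} .$$
This proves \eqref{w2}.
\end{proof}

Multiply \eqref{w1} by $D_i\ge0$, sum over $i$ and integrate over $B_r$. By \eqref{I} and \eqref{key1},
$$A(r)-A_\kappa(r)\le\frac{S(r)^2}{m-2}\int_{\partial B_r}\tau_\kappa ,$$
which is \eqref{sphere}. In the same way \eqref{w2}, \eqref{I} and \eqref{key2} give
$$A(r)-A_\kappa(r)\le\frac{A_\kappa(r)}{4\pi V_\kappa^{m-2}(r)}\int_{B_r}\Sk .$$
This is the second inequality of \eqref{ball}. The first is part of Proposition \ref{comp}.

The inequalities of Lemma \ref{weights} are strict. Hence equality in either estimate forces $\sum_iD_i=0$ on $B_r\setminus\{o\}$, and then $B_r$ is isometric to $B_r^{\kappa,m}$ by Proposition \ref{comp}. The coefficients are optimal by Example \ref{rot}. \qed

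\begin{remark}\label{kzero}
For $\kappa=0$ Lemma \ref{weights} is not needed to prove \eqref{ball}. In that case $Q_i(t)=\partial_tP_i(t)$, so $G_i=P_i(r)$, and one only uses $r-\rho\le r$.

The same argument applies to the distance from a compact convex set $Z$ with smooth boundary in a Cartan--Hadamard manifold, because the inner boundary term $\int_{\partial Z}\Phi_1$ is non-negative. Let $Z_r$ be the $r$-neighbourhood of $Z$, and let $h_j$ be the principal curvatures of $\partial Z$. We obtain the two-sided Steiner formula
$$
0\le\vol(\partial Z_r)-\int_{\partial Z}\prod_j(1+rh_j)\le\frac r2\int_{Z_r\setminus Z}|\Scal| .
$$
The lower bound is the classical one.
\end{remark}

\section{Proof of Theorem \ref{gap}}\label{proofgap}

Divide \eqref{sphere} by $A(r)$, and multiply \eqref{ball} by $V_\kappa^m(r)/V(r)$. We get
$$
S(r)^2\fint_{\partial B_r}\tau_\kappa\ge(m-2)\Bigl(1-\frac{A_\kappa(r)}{A(r)}\Bigr),\qquad
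\frac{V_\kappa^m(r)}{V_\kappa^{m-2}(r)}\fint_{B_r}\Sk\ge4\pi\Bigl(1-\frac{V_\kappa^m(r)}{V(r)}\Bigr).
$$
Letting $r\to\infty$ gives \eqref{gap1} and \eqref{gap2}.

In case (a) it follows that $\Theta=1$. By monotonicity, $A(r)=A_\kappa(r)$ for all $r$. Then \eqref{I} shows that all the $D_i$ vanish, so $M$ is isometric to $\kam$.

In cases (b) and (c), fix $R>0$. H\"older's inequality and $V\ge V_\kappa^m$ give, for $r>R$,
$$
\frac{V_\kappa^m(r)}{V_\kappa^{m-2}(r)}\fint_{B_r}\Sk\le
\frac1{V_\kappa^{m-2}(r)}\int_{B_R}\Sk
+\frac{V_\kappa^m(r)^{1-1/p}}{V_\kappa^{m-2}(r)}\,\|\Sk\|_{L^p(M\setminus B_R)} .
$$
The first term tends to zero as $r\to\infty$, because $m\ge3$. The coefficient in the second term is $O(r^{2-m/p})$ if $\kappa=0$, and $O\bigl(e^{\sqrt{-\kappa}\,(2-(m-1)/p)r}\bigr)$ if $\kappa<0$. In the stated ranges of $p$ it is bounded as $r\to\infty$. Letting $r\to\infty$ and then $R\to\infty$ reduces (b) and (c) to (a). Optimality was shown in Example \ref{rot}. \qed

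\begin{proof}[Proof of Corollary \ref{sub}]
The Gauss equation gives
$$2\tau_\kappa\le\Sk=\|\alpha\|^2-\|\operatorname{tr}\alpha\|^2\le\|\alpha\|^2.$$
The assertions now follow from Theorems \ref{main} and \ref{gap}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
The first inequality follows from \eqref{ball}. For the last one we may assume $\Theta<\infty$. Note that $\Theta$ does not depend on the centre of the balls.

Apply \eqref{I} with centre $x$ and radius $2r$, and let $\nu_x$ be the radial field from $x$. Since $P_i\ge1$ and $\sum_iD_i=|\Ric(\nu_x,\nu_x)|$,
$$
r\int_{B_r(x)}|\Ric(\nu_x,\nu_x)|\le(\Theta-1)\,m\omega_m(2r)^{m-1}.
$$
Integrate this over $x\in B_{2r}(o)$, a ball of volume at most $\Theta\,\omega_m(2r)^m$. For $y\in B_r(o)$ we have $B_r(y)\subset B_{2r}(o)$. As $\exp_y$ has Jacobian at least $1$,
$$\int_{B_r(y)}\bigl|\Ric_y\bigl(\nu_x(y),\nu_x(y)\bigr)\bigr|\,dx\ge\frac{\omega_mr^m}{m}\,|\Scal(y)| .$$
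Fubini's theorem now gives the stated bound.

For the last assertion, consider on $T_oM$ the metrics
$$d_t(v,w)=t^{-1}\operatorname{dist}(\exp_otv,\exp_otw).$$
They increase with $t$ to the metric $d_\infty$ of the Euclidean cone over the ideal boundary with its angular metric \cite[Chapter II.9]{BH}. Every ball of radius $s$ in $M$ has volume between $\omega_ms^m$ and $\Theta\,\omega_ms^m$. So a $2\varepsilon$-separated subset of the unit ball of $(T_oM,d_t)$ has at most $\Theta(1+1/\varepsilon)^m$ points, for every $t$. Hence $d_\infty$ is totally bounded on bounded sets, and the cone, being complete, is locally compact. Using finite $d_\infty$-nets and $d_t\le d_\infty$, we see that $d_t\to d_\infty$ uniformly on bounded sets. This is the asserted pointed Gromov--Hausdorff convergence.
\end{proof}

\section{Proof of Theorem \ref{positive}}\label{proofpos}

Take $\kappa=0$ and put $K_i=K(\nu,e_i)=-D_i\ge0$. By Proposition \ref{comp} we have $0\le h_j\le1/\rho$, so Corollary \ref{key} applies again. As in Remark \ref{kzero}, $G_i=P_i(r)$. Thus \eqref{key2} and \eqref{I} read
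\begin{gather}
\frac12\int_{B_r}\Scal\le\int_{B_r}\sum_iK_iP_i(r),\label{p1}\\
A_0(r)-A(r)=\int_{B_r}(r-\rho)\sum_iK_iP_i(r).\label{p2}
\end{gather}

Fix $\eta\in(0,1)$ and split the right side of \eqref{p1} at the radius $\eta r$. By \eqref{p2}, the inner part satisfies
$$
\int_{B_{\eta r}}\sum_iK_iP_i(r)\le\frac{A_0(r)-A(r)}{(1-\eta)r}
=\Bigl(\frac{m\omega_m(1-\Theta)}{1-\eta}+o(1)\Bigr)r^{m-2}.
$$

On $B_r\setminus B_{\eta r}$ we have $P_i(r)\le P_i(2r)$ and $r\le2r-\rho$. On $\partial B_{\eta r}$ we have $0<L_j(2r)\le2/\eta$. So \eqref{annulus}, applied with the radii $\eta r$ and $2r$, gives
\begin{align*}
r\int_{B_r\setminus B_{\eta r}}\sum_iK_iP_i(r)
&\le\int_{B_{2r}\setminus B_{\eta r}}(2r-\rho)\sum_iK_iP_i(2r)\\
&\le\Bigl(\frac2\eta\Bigr)^{m-1}A(\eta r)-A(2r)\\
&=A_0(2r)\Bigl(\frac{A(\eta r)}{A_0(\eta r)}-\frac{A(2r)}{A_0(2r)}\Bigr).
\end{align*}
Both ratios in the last line tend to $\Theta$, so the outer part is $o(r^{m-2})$.

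Letting $r\to\infty$ and then $\eta\to0$ in \eqref{p1}, we conclude that
$$
\limsup_{r\to\infty}r^{2-m}\int_{B_r}\Scal\le2m\omega_m(1-\Theta)=4\pi\omega_{m-2}(1-\Theta).
$$
Equality is attained by Example \ref{prod}. \qed

\end{document}
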